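\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\usepackage{times}

\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}

\title{On Improving Bonferroni for Arbitrarily Correlated\\ $z$-, $t$-, $\chi^2$- and $F$-Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider two-sided $z$- and $t$-tests, and $\chi^2$- and $F$-tests, computed from a single Gaussian vector, when nothing is known about their correlations. Bonferroni's test is valid in this model, but it ignores every $p$-value except the smallest. Simes' test uses all of them, but its published general guarantees require a lowered level, at which it no longer improves on Bonferroni. We show that there is no need to choose between the two. We construct an explicit combined $p$-value that is valid at every level, for every number of tests and for all correlations. It never exceeds the Bonferroni $p$-value, and it never exceeds $e$ times the Simes $p$-value, where $e$ is replaced by $(1-1/\nu)^{-\nu}$ if a common variance is estimated on $\nu>1$ degrees of freedom. The test sums the $k$ largest statistics, using a critical value that is valid under arbitrary dependence when $k$ is fixed. Our main result is that under Gaussian dependence $k$ may be selected from the data without any correction. We obtain uniform improvements of Holm's procedure and of Bonferroni's simultaneous confidence intervals. We do not settle whether Simes' test itself is valid at its nominal level.
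\end{abstract}

\section{Introduction}

Test statistics calculated from the same data are usually dependent, and often the analyst cannot say how. The standard response is Bonferroni's test, or the step-down version of \citet{holm1979}. These methods need no assumptions on the dependence, but they can be very weak. If ninety out of a hundred $p$-values equal $0.004$, they find nothing at the 5\% level. Without further assumptions this cannot be repaired, except by giving up other rejections, since Bonferroni's test is admissible under arbitrary dependence \citep{vovk2022}.

In many applications we do know something, namely that the statistics come from a Gaussian model. The classical way to use this knowledge is the inequality of \citet{sidak1967}, which at the 5\% level raises Bonferroni's threshold by less than 3\%. Much larger gains are offered by the test of \citet{simes1986}, which compares the $k$th smallest of $n$ $p$-values to $k\alpha/n$. That test is valid under positive dependence conditions \citep{sarkar1998, benjamini2001}, but two-sided Gaussian $p$-values need not satisfy these. The harmonic mean and Cauchy combinations \citep{wilson2019, liu2020} are justified by tail approximations. The rank truncated product \citep{dudbridge2003} multiplies the $k$ smallest $p$-values, and is calibrated by resampling when $k$ is chosen from the data \citep{yu2009}.

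Recently, two papers have studied Simes' test for two-sided $z$-tests with an arbitrary correlation matrix. \citet{zhang2026} proved that it is valid below a level that depends on $n$, and under several restrictions on the dimension or the dependence. \citet{wei2026} proved that its size is always at most $e\alpha$. Both leave validity in general as an open problem. Wei's result gives a usable test for all $n$ and $\alpha$, namely Simes' test at level $\alpha/e$. However, the threshold of this test for the smallest $p$-value is only $\alpha/(en)$, so it can miss findings that Bonferroni would have made.

This raises the question whether there is a test, valid for all correlations and at all levels, that keeps every rejection of Bonferroni's test and also has thresholds that grow linearly in $k$. A proof of the Simes inequality would provide one. In this paper we answer the question affirmatively by another route, which also covers estimated variances and hypotheses with several degrees of freedom. We take a family of tests that are each valid under arbitrary dependence, and that has Bonferroni's test as its last member. We then show that, in a Gaussian model, the analyst may select the most favorable member after seeing the data.

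Two ingredients are taken from earlier work. The individual tests use the piecewise linear bounds of \citet{embrechts2006}. The proof uses the stopping argument on symmetric convex sets of \citet{wei2026}, who applied it to unbounded scores. Our contribution is to cap and renormalize these scores so that the family runs all the way to Bonferroni's test, while the sets in the argument remain convex, and to extend the argument beyond $z$-tests. Capped sums of convex Gaussian scores also appear in \citet{ramdas2026}, who treats them with the Gaussian correlation inequality for the purpose of false discovery rate control.

\section{Combining Gaussian tests: basics} \label{sec basics}

Let $G$ be a standard normal vector in $\mathbb{R}^d$, and let $X = G/\hat\sigma$. Here, either $\hat\sigma=1$, in which case we write $\nu=\infty$, or $\hat\sigma>0$ is independent of $G$ with $\nu\hat\sigma^2 \sim \chi^2_\nu$. We assume that the statistics for the true null hypotheses among $H_1,\ldots,H_n$ have the form
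\begin{equation} \label{eq model}
R_i = \|\Pi_i X\|,
\end{equation}
where each $\Pi_i$ is a non-zero orthogonal projection. Let $P_i$ be the upper tail $p$-value of $R_i$, and let $P_{(1)} \leq \ldots \leq P_{(n)}$ be the ordered $p$-values. We know $\nu$ and the ranks of the projections, but nothing else about them. Until Section \ref{sec holm}, all $n$ hypotheses are assumed true. Throughout, $0<\alpha<1$.

Projections of rank one give two-sided $z$- or $t$-tests with an arbitrary, possibly singular, correlation matrix. Projections of higher rank give $\chi^2$- or $F$-tests. In particular, (\ref{eq model}) covers every collection of linear hypotheses in a normal linear model, tested with the residual variance of that model.

We will use a toy example with $n=100$ two-sided $z$-tests, $\alpha=0.05$, and two data sets. In the \emph{sparse} data set, one $p$-value is $0.0004$ and the other 99 are $0.5$. In the \emph{dense} data set, 90 $p$-values are $0.004$ and the other 10 are $0.5$. Bonferroni's test rejects only for the sparse data, and Simes' test at level $\alpha/e$ only for the dense data. If we run both tests at half the level, we lose the rejection for the sparse data.

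We need the following property of the marginal distributions. It is an instance of the results of \citet{prekopa1973} and \citet{borell1975}. By Pr\'ekopa's theorem we mean the statement that integrating a log-concave function over some of its arguments leaves a log-concave function of the others.

\begin{lemma} \label{lem tail}
Let $\bar F_i$ be the survival function of $R_i$. If $\nu=\infty$, then $-\log \bar F_i$ is convex on $[0,\infty)$. If $\nu<\infty$, then $\bar F_i^{-1/\nu}$ is convex on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $m$ be the rank of $\Pi_i$ and $f$ the density of $R_i$. If $\nu=\infty$, then $f(r) \propto r^{m-1}e^{-r^2/2}$ is log-concave, and Pr\'ekopa's theorem applies.

If $\nu<\infty$, then $f(r) \propto r^{m-1}N^{-(\nu+m)}$, where $N=(\nu+r^2)^{1/2}$. Therefore, $g=f^{-1/(\nu+1)}$ is proportional to $N^{1+\beta}r^{-\beta}$, with $\beta=(m-1)/(\nu+1) \geq 0$. This expression is jointly convex in $(N,r)$ and increasing in $N$, and $N$ is convex in $r$, so $g$ is convex. The second derivative of $\bar F_i^{-1/\nu}$ has the sign of $(1+1/\nu)f^2+f'\bar F_i$, which is positive where $f' \geq 0$. Where $f'(r)<0$ we have $g'(r)>0$. Bounding $g$ from below by its tangent at $r$ then gives $\bar F_i(r) \leq g(r)^{-\nu}/\{\nu g'(r)\}$. Since $-f'=(\nu+1)g^{-\nu-2}g'$, it follows that $-f'\bar F_i \leq (1+1/\nu)f^2$ at $r$.
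\end{proof}

We combine the tests through \emph{scores} $T_1,\ldots,T_n$, for which we allow two choices. If all projections have the same rank, we may take the \emph{direct scores} $T_i=R_i$. For any ranks, we may take the \emph{$p$-value scores}
\[
T_i = -\log P_i \quad \textrm{if $\nu=\infty$}; \qquad T_i = \nu\,(P_i^{-1/\nu}-1) \quad \textrm{if $\nu<\infty$}.
\]
With either choice, by Lemma \ref{lem tail}, $T_i$ is a strictly increasing convex function of $R_i$ that vanishes at 0. Consequently, $T_i$ is an even convex function of $X$. Moreover, the scores have a common survival function $\bar F$, with a positive continuous density on $(0,\infty)$, and $P_i=\bar F(T_i)$. This $\bar F$ also has the convexity property of Lemma \ref{lem tail}, since for $p$-value scores it is $e^{-t}$ or $(1+t/\nu)^{-\nu}$.

We write $T_{[1]} \geq \ldots \geq T_{[n]}$ for the ordered scores, and $W_k=T_{[1]}+\ldots+T_{[k]}$, with $W_0=0$.

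\section{Tests that are valid under any dependence} \label{sec fixed}

For $0 \leq a \leq b$, define the \emph{ramp}
\[
r_{a,b}(t) = \min\Big\{1,\ \frac{(t-a)_+}{b-a}\Big\}.
\]
We read $0/0$ as 0 and $x/0$ as $\infty$ for $x>0$, so that $r_{a,a}(t)=1_{\{t>a\}}$. The mean of a ramp is
\[
A(a,b) = \E[r_{a,b}(T_i)] = \int_0^1 \bar F\{(1-u)a+ub\}\,du.
\]
The function $A$ is continuous, is strictly decreasing in each argument, and tends to 0 as $b\to\infty$.

Let $q$ be the Bonferroni critical value, $\bar F(q)=\alpha/n$. For every $a\in[0,q]$ there is a unique $b(a) \geq a$ with $A(a,b(a))=\alpha/n$. The function $b$ is decreasing, and $b(q)=q$. As $a$ increases, therefore, the intervals $[a,b(a)]$ are nested and shrink to the point $q$. Write
\begin{equation} \label{eq L}
L(a) = \sum_{i=1}^n (T_i-a)_+ = \max_{0\leq k\leq n}\,(W_k-ka),
\end{equation}
and let \emph{test $a$} be the test that rejects when $L(a)>b(a)-a$. Test $q$ rejects when $T_{[1]}>q$, so it is Bonferroni's test. If test $a$ rejects, then
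\begin{equation} \label{eq ramp sum}
\sum_{i=1}^n r_{a,b(a)}(T_i) \geq 1,
\end{equation}
because either some term has reached its cap of 1, or no term is affected by the cap. The left-hand side of (\ref{eq ramp sum}) has mean $\alpha$. By Markov's inequality, each single test $a$ has level $\alpha$ under any dependence.

We can also index these tests by the number of scores they use. Let
\begin{equation} \label{eq Q}
Q_k = \inf_{0\leq a\leq q}\{(k-1)a+b(a)\}, \qquad k=1,\ldots,n,
\end{equation}
so that $Q_1=q$. If $W_k>(k-1)a+b(a)$, then test $a$ rejects. Letting $a$ approach the infimum, we get $\Prob(W_k>Q_k)\leq\alpha$ for each fixed $k$, again under any dependence. For $k=n$ this is the dual bound of \citet{embrechts2006}.

Small $k$ is suitable for the sparse data of the toy example, and large $k$ for the dense data, so we would like the data to choose. Under arbitrary dependence no such method can keep all of Bonferroni's rejections. The following is a simple form of the known admissibility of Bonferroni's test. We call a test monotone if decreasing a $p$-value never undoes a rejection.

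\begin{observation} \label{obs arbitrary}
Suppose that a monotone test rejects whenever $P_{(1)}\leq\alpha/n$, and also at some point $(p_1,\ldots,p_n)$ with $\min_i p_i>\alpha/n$. Then it rejects with probability greater than $\alpha$ for some joint distribution of uniform $p$-values.
\end{observation}

\begin{proof}
Choose $\epsilon>0$ with $\alpha/n+\epsilon<\min_i p_i$ and $\alpha+\epsilon<1$. Take disjoint events $B_0,\ldots,B_n$, where $B_0$ has probability $\epsilon$ and the others have probability $\alpha/n$. Let $P_i$ be uniform on $[0,\alpha/n]$ given $B_i$, uniform on $[\alpha/n,\alpha/n+\epsilon]$ given $B_0$, and uniform on the rest of $[0,1]$ otherwise. Then each $P_i$ is standard uniform, and the test rejects on all $n+1$ events.
\end{proof}

\section{Selecting the test and main result} \label{sec main}

Any improvement must, therefore, use model (\ref{eq model}). We will use the dependence in that model only through the next lemma. For rank one and $\nu=\infty$ it is classical, going back to \citet{anderson1955} and \citet{sidak1967}, and this is the case used by \citet{wei2026}.

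\begin{lemma} \label{lem monotone}
Let $K=-K$ be a non-empty convex Borel set in $\mathbb{R}^d$. Then $\Prob(X\in K \mid T_i=t)$ has a version that is non-increasing in $t\geq0$.
\end{lemma}

\begin{proof}
It suffices to prove this for $R_i$ instead of $T_i$. Let $m$ be the rank of $\Pi_i$. The density of $X$ is proportional to $e^{-\|x\|^2/2}$ if $\nu=\infty$, and to $(\nu+\|x\|^2)^{-(\nu+d)/2}$ otherwise. It follows that, given $R_i=r$, the vector $X$ is distributed as
\[
rU+\kappa(r)V.
\]
Here, $U$ is uniform on the unit sphere of the range of $\Pi_i$, and $V$ is independent of $U$ and lies in the orthogonal complement of that range. If $\nu=\infty$, then $\kappa(r)=1$ and $V$ is standard normal on the complement. If $\nu<\infty$, then $\kappa(r)=(\nu+r^2)^{1/2}$ and $V$ is such a normal vector divided by an independent $\chi_{\nu+m}$ variable. In both cases, $\kappa(r)$ and $r/\kappa(r)$ are non-decreasing in $r$.

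For any symmetric convex $C$, the function $s\mapsto\Prob(sU+V\in C)$ is non-increasing on $[0,\infty)$. Indeed, given $U$ and the scale of $V$, this function is even by symmetry and log-concave by Pr\'ekopa's theorem, and hence non-increasing on $[0,\infty)$. Averaging preserves this.

Now let $r\leq r'$, and write $\kappa=\kappa(r)$ and $\kappa'=\kappa(r')$. Since $K$ is convex and contains 0, we have $K/\kappa'\subseteq K/\kappa$. Therefore,
\[
\Prob\Big(\frac{r'}{\kappa'}U+V\in \frac{K}{\kappa'}\Big) \leq \Prob\Big(\frac{r'}{\kappa'}U+V\in \frac{K}{\kappa}\Big) \leq \Prob\Big(\frac{r}{\kappa}U+V\in \frac{K}{\kappa}\Big).
\]
The outer terms are the conditional probabilities of $X\in K$ at $r'$ and at $r$.
\end{proof}

We first treat selection among finitely many tests, allowing each hypothesis its own ramps and its own share $w_i$ of the level.

\begin{proposition} \label{thm chain}
For $i=1,\ldots,n$, let
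\[
0\leq a_{i1}\leq\ldots\leq a_{iJ}\leq b_{iJ}\leq\ldots\leq b_{i1}
\]
be fixed numbers such that $A(a_{ij},b_{ij})=w_i$ for all $j$. Write $r_{ij}=r_{a_{ij},b_{ij}}$ and $M_j=\sum_{i=1}^n r_{ij}(T_i)$. Then, in model (\ref{eq model}),
\[
\Prob\Big(\max_{1\leq j\leq J}M_j\geq1\Big)\leq\sum_{i=1}^n w_i.
\]
\end{proposition}

\begin{proof}
View the scores as functions of $x\in\mathbb{R}^d$, and let $K_j$ be the set on which $M_1,\ldots,M_j$ are all less than 1. For $y_1,\ldots,y_n\in[0,\infty]$ we have $\sum_i\min(1,y_i)<1$ if and only if $\sum_i y_i<1$. Therefore,
\begin{equation} \label{eq K}
K_j=\bigcap_{l\leq j}\Big\{x\colon \sum_{i=1}^n \frac{(T_i(x)-a_{il})_+}{b_{il}-a_{il}}<1\Big\}.
\end{equation}
Every term in these sums is an even convex function of $x$, with values in $[0,\infty]$, that vanishes at 0. It follows that $K_j$ is a non-empty symmetric convex set.

Next, fix $i$ and $j<J$, and let $\Delta=r_{i,j+1}-r_{ij}$. We have $\Delta(t)\leq0$ for $t\leq a_{i,j+1}$, and $\Delta(t)\geq0$ for $t>b_{i,j+1}$. Between these points $\Delta$ is linear and non-decreasing, since the inner ramp is at least as steep as the outer one. Hence there is a $t_0$ such that $\Delta(t)\leq0$ for $t<t_0$ and $\Delta(t)\geq0$ for $t>t_0$. Let $\ell(t)=\Prob(X\in K_j\mid T_i=t)$, which is non-increasing by Lemma \ref{lem monotone}. Since $\E[\Delta(T_i)]=w_i-w_i=0$,
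\[
\E[1_{\{X\in K_j\}}\Delta(T_i)] = \E[\{\ell(T_i)-\ell(t_0)\}\Delta(T_i)] \leq 0.
\]
Summing over $i$ gives $\E[1_{\{X\in K_j\}}(M_{j+1}-M_j)]\leq0$.

Finally, let $\tau$ be the first $j$ with $M_j\geq1$, and $\tau=J$ if there is none. Then
\[
M_\tau=M_1+\sum_{j=1}^{J-1}1_{\{X\in K_j\}}(M_{j+1}-M_j).
\]
The variable $M_\tau$ is non-negative, and it is at least 1 if $\max_j M_j\geq1$. The probability of that event is, therefore, at most $\E[M_\tau]\leq\E[M_1]=\sum_i w_i$.
\end{proof}

The cap has two functions in this proof. It allows a ramp to become arbitrarily steep at a constant mean, so that the family can end in the indicator $1_{\{P_i<w_i\}}$ of a weighted Bonferroni test. At the same time, it is reached only where the test already rejects. For this reason it drops out of (\ref{eq K}), and the sets $K_j$ are convex although the ramps are not.

We now select among all tests of Section \ref{sec fixed}. Define the combined $p$-value
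\begin{equation} \label{eq pstar}
P^* = \min\Big\{1,\ n\min_{0\leq a\leq T_{[1]}}A\big(a,a+L(a)\big)\Big\}.
\end{equation}
It is symmetric in the scores and non-increasing in each of them, and it does not depend on $\alpha$.

\begin{proposition} \label{thm main}
The following are equivalent: (i) $P^*<\alpha$; (ii) test $a$ rejects for some $a\in[0,q]$; (iii) $W_k>Q_k$ for some $k\in\{1,\ldots,n\}$. Moreover, in model (\ref{eq model}), for every $n$, every $\nu$, all projections and every $\alpha\in(0,1)$,
\[
\Prob(P^*\leq\alpha)\leq\alpha.
\]
\end{proposition}

\begin{proof}
For $a\leq q$, test $a$ rejects if and only if $A(a,a+L(a))<\alpha/n$. If it rejects, then $L(a)>0$, so $a<T_{[1]}$, and (i) holds. Conversely, suppose (i) holds, and let $a$ attain the inner minimum in (\ref{eq pstar}). If $a\leq q$, then test $a$ rejects. If $a>q$, then $T_{[1]}>q$, and test $q$ rejects. The equivalence of (ii) and (iii) follows from (\ref{eq L}) and (\ref{eq Q}); the term $k=0$ cannot cause a rejection because $b(a)\geq a$.

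Let $D$ consist of $q$ and the rational numbers in $[0,q)$. Since $A(a,a+L(a))$ is continuous in $a$, (ii) implies that test $a$ rejects for some $a\in D$. Take any $a_1<\ldots<a_J$ in $D$, and apply Proposition \ref{thm chain} with $a_{ij}=a_j$, $b_{ij}=b(a_j)$ and $w_i=\alpha/n$. By (\ref{eq ramp sum}), the probability that at least one of these $J$ tests rejects is at most $\alpha$. Letting the finite set increase to $D$, we obtain $\Prob(P^*<\alpha)\leq\alpha$. This holds at every level, so $\Prob(P^*\leq\alpha)\leq\alpha'$ for all $\alpha'\in(\alpha,1)$, and the result follows.
\end{proof}

Proposition \ref{thm main} says that the analyst may inspect the ordered scores, decide how many of them to add up, and use the critical value $Q_k$ as if $k$ had been fixed in advance. No part of $\alpha$ has to be set aside for this choice.

\section{First example: products of $p$-values} \label{sec product}

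For $z$- and $\chi^2$-tests with $p$-value scores, the method takes a simple form. Here $\bar F(t)=e^{-t}$. Writing $y=b(a)-a$ and $s(y)=y/(1-e^{-y})$, with $s(0)=1$, the equation for $b(a)$ becomes $e^{-a}=s(y)\alpha/n$. Substituting in (\ref{eq Q}), we find
\[
e^{-Q_k/k}=\frac{g_k\alpha}{n}, \qquad \textrm{where} \quad g_k=\max_{y\geq0}\,s(y)e^{-y/k}.
\]
The restriction $a\geq0$, that is $s(y)\leq n/\alpha$, does not affect this maximum. To see this, note that $s'(y)\leq1$, which is equivalent to $e^y(1-y)\leq1$. Hence $s(y)e^{-y/k}$ is decreasing as soon as $s(y)>k$. By Proposition \ref{thm main}, we get
\begin{equation} \label{eq product}
P^*=\min\Big\{1,\ \min_{1\leq k\leq n}\frac{n}{g_k}\big(P_{(1)}\cdots P_{(k)}\big)^{1/k}\Big\}.
\end{equation}

This is a rank truncated product with a data-dependent truncation point, which needs neither resampling nor an estimate of the correlations. We have $g_1=g_2=1$, since $s(y)e^{-y/2}=(y/2)/\sinh(y/2)\leq1$. Taking $y=k$ shows that $g_k>k/e$ for all $k$. Numerically, $g_3\approx1.19$, $g_5\approx1.85$ and $g_{10}\approx3.68$.

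In the toy example, (\ref{eq product}) gives $P^*=0.04$ for the sparse data, attained at $k=1$. For the dense data it gives $P^*\approx0.012$, attained at $k=90$. The test rejects for both data sets.

\section{Uniform improvements and their limits} \label{sec improve}

We return to general scores, and compare $P^*$ with existing combinations. Let $c_\infty=e$, and $c_\nu=(1-1/\nu)^{-\nu}$ for $1<\nu<\infty$. For example, $c_{10}\approx2.87$. Statements that involve $c_\nu$ assume that $\nu>1$.

\begin{proposition} \label{thm dominate}
For all values of the scores,
\begin{enumerate}
\item[(i)] $P^*\leq nP_{(1)}$;
\item[(ii)] $P^*\leq c_\nu\, nP_{(k)}/k$ for every $k$;
\item[(iii)] $P^*\leq n/\sum_{i=1}^n\psi(T_i)$ for every convex non-decreasing $\psi\colon[0,\infty)\to[0,\infty)$ with $\E[\psi(T_1)]\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $a=T_{[1]}$ in (\ref{eq pstar}). For the other parts, let $\mu(a)=\int_a^\infty\bar F(t)\,dt=\E[(T_1-a)_+]$. If $L(a)>0$, then $a<T_{[1]}$ and $A(a,a+L(a))\leq\mu(a)/L(a)$. Therefore,
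\begin{equation} \label{eq uncapped}
P^*L(a)\leq n\mu(a) \qquad \textrm{for all $a\geq0$}.
\end{equation}

For (ii), let $x=T_{[k]}$ and $u=\bar F(x)=P_{(k)}$. Since $P^*\leq1$, we may assume that $u\leq1/c_\nu$, so that $x>0$. Let $\lambda=-\bar F'(x)/u>0$. By the convexity of $-\log\bar F$ or $\bar F^{-1/\nu}$, respectively, we have for all $t\geq0$
\begin{equation} \label{eq tangent}
\bar F(t)\leq ue^{-\lambda(t-x)} \qquad \textrm{or} \qquad \bar F(t)^{-1/\nu}\geq u^{-1/\nu}\{1+\lambda(t-x)/\nu\}.
\end{equation}
Taking $t=0$ gives $\lambda x\geq-\log u\geq1$ in the first case, and $\lambda x\geq\nu(1-u^{1/\nu})\geq1$ in the second. Hence $a=x-1/\lambda\geq0$. Integrating the bound on $\bar F$ in (\ref{eq tangent}) over $t\geq a$ gives $\mu(a)\leq c_\nu u/\lambda$ in both cases. At least $k$ scores are at least $x$, so $L(a)\geq k/\lambda$. Now (\ref{eq uncapped}) gives (ii).

For (iii), write $\psi(t)=\psi(0)+\int(t-a)_+\,d\pi(a)$ for a non-negative measure $\pi$ on $[0,\infty)$. By (\ref{eq uncapped}) and $P^*\leq1$,
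\[
P^*\sum_{i=1}^n\psi(T_i)\leq n\psi(0)+n\int\mu(a)\,d\pi(a)=n\E[\psi(T_1)]\leq n. \qedhere
\]
\end{proof}

Parts (i) and (ii), together with Proposition \ref{thm main}, answer the question of the Introduction. We may run Bonferroni's test at level $\alpha$ and Simes' test at level $\alpha/c_\nu$, reject if either does, and still have level $\alpha$. In particular, Simes' test at level $\alpha$ has size at most $c_\nu\alpha$ for any collection of $t$- and $F$-tests in model (\ref{eq model}).

For $z$-tests with $p$-value scores, (\ref{eq uncapped}) shows that $P^*$ is never larger than the $p$-value $\inf_a n\mu(a)/L(a)$ that follows from the maximal inequality of \citet{wei2026}. For the sparse data of the toy example, that $p$-value is $0.109$, against our $0.04$. Part (iii) says that $P^*$ is also at least as good as an average of convex e-values, even if $\psi$ is chosen with hindsight. Finally, taking $k=1$ and $k=n$ in (\ref{eq product}) shows that the minimum of the Bonferroni $p$-value and $e$ times the geometric mean is valid for $z$- and $\chi^2$-tests. For arbitrary dependence, \citet{vovk2020} double this minimum.

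How much further could the thresholds be raised? The next observation shows that at most a constant factor remains.

\begin{observation} \label{obs limit}
Suppose that a test has level $\alpha$ for two-sided $z$-tests under every correlation matrix, and that it rejects whenever $P_{(k)}\leq t$. Then $t\leq-\log(1-\alpha)/\lfloor n/k\rfloor$.
\end{observation}

\begin{proof}
Let the statistics include $m=\lfloor n/k\rfloor$ independent groups of $k$ identical statistics. Then $\alpha\geq1-(1-t)^m\geq1-e^{-mt}$.
\end{proof}

If $\alpha=0.05$ and $k$ divides $n$, the bound is less than $1.03\,k\alpha/n$. It holds even for a test that is designed for this single $k$. Our test achieves $k\alpha/(en)$ for all $k$ at once, and $\alpha/n$ for $k=1$.

The improvement cannot be made to \v{S}id\'ak's test instead of Bonferroni's. That test has size exactly $\alpha$ for independent $z$-tests, so no set of positive measure can be added to its rejection region. Bonferroni's test leaves at most $\alpha^2/2$ of its level unused under independence. \v{S}id\'ak's test uses this remainder to multiply the threshold by about $1+\alpha/2$. Our results show that the same remainder is enough to multiply the threshold for $P_{(k)}$ by $k/e$.

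\section{Second example: Holm's procedure} \label{sec holm}

We now allow some hypotheses to be false. Model (\ref{eq model}) is assumed only for the set $I_0$ of true hypotheses, and the other $p$-values are arbitrary. For $I\subseteq\{1,\ldots,n\}$, let $P^*_I$ be (\ref{eq pstar}) calculated from the scores in $I$, with $|I|$ in place of $n$, and let $P^*_\emptyset=1$. Following the construction of \citet{hommel1988}, define
\[
h=\max\{|I|\colon P^*_I>\alpha\}, \qquad \mathcal{R}=\{i\colon hP_i\leq\alpha\}.
\]
Since $P^*$ is symmetric and monotone, $h$ can be found by examining only the set of the $j$ largest $p$-values, for each $j$.

\begin{proposition} \label{thm holm}
Rejecting the hypotheses in $\mathcal{R}$ controls the familywise error rate at level $\alpha$. The set $\mathcal{R}$ contains all rejections of Holm's procedure at level $\alpha$, and all rejections of Hommel's procedure at level $\alpha/c_\nu$.
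\end{proposition}

\begin{proof}
By Proposition \ref{thm main}, we have $P^*_{I_0}>\alpha$ with probability at least $1-\alpha$. On this event $h\geq|I_0|$. By Proposition \ref{thm dominate}(i), we then have $hP_i\geq|I_0|P_i>\alpha$ for all $i\in I_0$, so no true hypothesis is rejected.

Suppose that Holm's procedure makes $j\geq1$ rejections. Every set $I$ of size $m\geq n-j+1$ contains a $p$-value that is at most $P_{(n-m+1)}\leq\alpha/m$, so $P^*_I\leq\alpha$. Hence $h\leq n-j$, and $hP_{(j)}\leq(n-j+1)P_{(j)}\leq\alpha$.

Hommel's procedure at level $\alpha/c_\nu$ rejects $H_i$ if $h'P_i\leq\alpha/c_\nu$, where $h'$ is the size of the largest set that Simes' test does not reject at that level. By Proposition \ref{thm dominate}(ii) we have $h\leq h'$, so every such $i$ is in $\mathcal{R}$.
\end{proof}

The number $h$ is an upper confidence bound, at level $1-\alpha$, for the number of true hypotheses. The procedure plugs this bound into Bonferroni's threshold, and both steps use the full $\alpha$. The same event $P^*_{I_0}>\alpha$ also supports the complete closed testing procedure \citep{marcus1976}, with its simultaneous bounds on the number of true discoveries in any selected set \citep{goeman2011}.

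The gain can be large. In the dense data of the toy example, let $I$ contain $k\geq1$ of the small $p$-values. Then $P^*_I\leq0.004\,(k+10)/g_k$. This is $0.044$ for $k=1$ and $0.048$ for $k=2$, and it is less than $0.004\,e\cdot13/3<0.048$ for $k\geq3$. The set of the ten large $p$-values is not rejected. Therefore $h=10$, and $\mathcal{R}$ contains all 90 small $p$-values. Holm's procedure at level $\alpha$ and Hommel's at level $\alpha/e$ both reject nothing.

\section{Confidence intervals for selected parameters} \label{sec CI}

Suppose that we have estimates $\hat\theta_i$ with standard errors $s_i$, such that $(\hat\theta_i-\theta_i)/s_i=Z_i/\hat\sigma$. Here, $Z$ is a centered normal vector with unit variances and unknown correlations, independent of $\hat\sigma$. We use the direct scores $T_i=|\hat\theta_i-\theta_i|/s_i$, and set $Q_0=0$.

\begin{proposition} \label{thm CI}
With probability at least $1-\alpha$, simultaneously for all $v\in\mathbb{R}^n$,
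\begin{equation} \label{eq CI}
\Big|\sum_{i=1}^n v_i(\hat\theta_i-\theta_i)\Big|\leq\sum_{k=1}^n(Q_k-Q_{k-1})\,d_k\leq q\sum_{i=1}^n|v_i|s_i,
\end{equation}
where $d_1\geq\ldots\geq d_n$ are the ordered values of $|v_i|s_i$. Moreover, $Q_k/k\leq\bar F^{-1}\{k\alpha/(c_\nu n)\}$.
\end{proposition}

\begin{proof}
By Proposition \ref{thm main}, we have $W_k\leq Q_k$ for all $k$ with probability at least $1-\alpha$. Let $d_{n+1}=0$. By rearrangement and summation by parts, the left-hand side of (\ref{eq CI}) is then at most
\[
\sum_{k=1}^n d_kT_{[k]}=\sum_{k=1}^n(d_k-d_{k+1})W_k\leq\sum_{k=1}^n(d_k-d_{k+1})Q_k,
\]
which is the middle term of (\ref{eq CI}). Taking $a=q$ in (\ref{eq Q}) gives $Q_k\leq kq$, and hence the second inequality.

For the last claim, let $x>\bar F^{-1}\{k\alpha/(c_\nu n)\}$, and consider scores of which $k$ equal $x$ and the others equal 0. By Proposition \ref{thm dominate}(ii) we have $P^*<\alpha$, so $\min(j,k)\,x>Q_j$ for some $j$. From (\ref{eq Q}), $Q_j$ is non-decreasing in $j$, and $Q_j/j=\inf_a\{a+(b(a)-a)/j\}$ is non-increasing in $j$. Whether $j\geq k$ or $j<k$, it follows that $x>Q_k/k$.
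\end{proof}

For single parameters, (\ref{eq CI}) gives exactly the Bonferroni intervals. For linear combinations it gives intervals that are never wider than those implied by Bonferroni. Their half-width is a sorted $\ell_1$-norm \citep[compare][]{bogdan2015}. Since the statement is simultaneous, $v$ may depend on the data in any way.

For example, take $n=10^4$ estimates with known unit variances and $\alpha=0.05$. Suppose that the analyst decides, after seeing the data, to report the average of the parameters with the 500 largest estimates. The Bonferroni intervals give a half-width of $4.56$ for this average, whereas Proposition \ref{thm CI} gives at most $3.32$. This corresponds, up to the factor $e$, to the level $k\alpha/n$ that \citet{benjamini2005} use for false coverage rate control after selecting $k$ parameters.

\section{Discussion}

Under arbitrary dependence, the analyst must decide in advance whether to look for one strong signal or for many moderate ones, or else divide $\alpha$ between these aims. We have shown that in Gaussian models this decision can be left to the data at no cost, for a family of tests that includes Bonferroni's. The argument is the same for all levels and for $z$-, $t$-, $\chi^2$- and $F$-tests, and Proposition \ref{thm chain} allows unequal weights.

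Our results fall short of the Simes inequality itself. For $z$-tests, the factor $e$ in Proposition \ref{thm dominate}(ii) is the same as that of \citet{wei2026}, and we have not reduced it. Our proof cannot be applied to Simes' test directly, because its acceptance region is not convex. We also do not claim that the test based on $P^*$ is admissible. Observation \ref{obs limit} bounds the room that is left in its thresholds.

Two features of model (\ref{eq model}) are needed for the proof. The tests must be two-sided, since Lemma \ref{lem monotone} requires symmetric sets. The variance estimate, if there is one, must be common to all tests, so that the scores are convex functions of a single spherically distributed vector. One-sided tests, and $t$-tests with a separate variance estimate for each hypothesis, are not covered.

\end{document}
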